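\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}

\title{Short proofs of convergence complexity bounds for probit and random effects Gibbs samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin and Hobert showed that the convergence rate of Albert and Chib's algorithm for probit regression stays away from one in three high dimensional regimes, and that the rate of a Gibbs sampler for a random effects model tends to zero as the data set grows. We give short, elementary proofs of all four results, in both Wasserstein and total variation distance. For the probit chain, measuring the usual coupling in mean square reduces the problem to a scalar inequality, and bounds the rate in terms of the observations that a coefficient vector misclassifies. For the random effects chain, first-moment estimates for two sums of squares show that the law after nine iterations is close to one fixed distribution. Neither matrix concentration nor a drift and contraction theorem is used. Two of the original hypotheses turn out to be unnecessary, and a third is relaxed.
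\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo (MCMC) algorithm is useful on a large data set only if its chain still converges quickly when the sample size~$n$ and the number of parameters~$p$ are large. Convergence complexity analysis asks how the speed of convergence depends on these quantities \citep{RS15,QH19,YR23}. Results that let $n$ and $p$ grow together tend to have long proofs. This article gives much shorter proofs of the convergence complexity results of \citet{QH22}, hereafter Q\&H.

Let $K$ be a Markov transition function (Mtf) on a Euclidean space, with stationary distribution~$\Pi$, and let $K_x^m$ be the law of the chain after $m$ steps from~$x$. The convergence rate in a distance $D$ is the infimum of those $\rho\in[0,1]$ for which, with some finite function~$c$,
\[
D(K_x^m,\Pi)\le c(x)\,\rho^m \qquad \text{for all $x$ and all $m\ge1$}.
\]
We consider the total variation (TV) distance and the Wasserstein distance $W$, the least expected norm of the difference over all couplings. The Wasserstein rate does not depend on which norm is used. Throughout, $\rho_*$ denotes the \emph{larger} of the two rates, so a bound on $\rho_*$ is a statement about both distances.

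The results in question are Propositions 21, 22, 23 and 25 of Q\&H. The first three concern the algorithm of \citet{AC93} (A\&C) for Bayesian probit regression. Roughly, they say that $\rho_*$ is at most a constant $\rho<1$, free of the dimension, (1)~as $n\to\infty$ for any fixed~$p$, (2)~for all $n$ and $p$ under a shrinkage prior, and (3)~as $n,p\to\infty$ in a repeated measures design. The fourth concerns a Gibbs sampler for a random effects model with $p$ groups of size~$r$. It says that (4)~$\rho_*\to0$ when $r^2/p^{3+\delta}\to\infty$ for some $\delta>0$, and it includes an explicit dependence on the starting point. We prove these in Propositions~\ref{pro:largen}, \ref{pro:shrink}, \ref{pro:repeated} and~\ref{pro:re}. We do not revisit the limitations of minorization or the fixed-data bound that Q\&H also discuss.

For (1)--(3), Q\&H bound the expected largest eigenvalue of the Jacobian of a random mapping. In cases (1) and (3) this takes a matrix Hoeffding inequality, and in case (1) also a covering of $\R^p$ by cones. We keep their mapping but take a second moment, which splits into a sum over observations. The outcome is one inequality, $\rho_*\le\sqrt{1-\kappa}$, where $\kappa$ is an explicit function of the data, and each regime follows in a few lines. The fourth-moment condition in (1) and the condition that controls the Hoeffding error in (3) are no longer needed.

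For (4), Q\&H differentiate a random mapping on $\R^{p+1}$, bound the derivative on and off a sublevel set of a drift function, apply a general drift and contraction theorem, and then convert the result to TV. Our proof has no random mapping and no derivatives. It follows the expectations of the two sums of squares on which the transition law depends, and gives both distances at once. It also allows $\delta=0$.

Several other papers are close to this one. For the A\&C chain, \citet{LZ24} and \citet{AZ26} bound mixing times under Gaussian priors, by conductance and by entropy contraction respectively. The bound of \citet{AZ26} is uniform in the responses and yields a version of~(2) in relative entropy. It does not yield (1) or~(3), which allow a flat prior and depend on the responses being mixed. Mean-square contraction is also a familiar tool for the related proximal sampler \citep{CCSW22}. For random effects models, \citet{DH21} and \citet{JH22} carry the method of Q\&H over to a known error variance and to mixed models. Our approach is nearer to that of \citet{Ros95}, who analyzed a Gibbs sampler for a closely related model by showing that multi-step transition laws overlap, and obtained a mixing time of order $1+\log p/\log r$. To get (4) along such lines, the overlap must tend to one, with control over every starting point.

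Section~\ref{sec:general} proves the one general result that we need. Sections~\ref{sec:ac} and~\ref{sec:re} treat the probit chain and the random effects chain. The remaining calculations are in the Appendix.

\section{Wasserstein and Total Variation Bounds via a Reference Measure}
\label{sec:general}

We write $|x|$ for the Euclidean norm of a vector and $|\zeta|$ for the variation of a signed measure. Thus $\|\mu-\mu'\|_{\TV}$ is half the mass of $|\mu-\mu'|$. As usual, $\mu V=\int V\,\df\mu$ and $PV(x)=\int V\,\df P_x$. Leaving the common mass of two probability measures in place, and moving the rest through a point~$x_0$, shows that for the Euclidean norm
\begin{equation}\label{eq:wtv}
W(\mu,\mu')\le\int|x-x_0|\;|\mu-\mu'|(\df x).
\end{equation}
So a bound in a weighted TV norm controls both of our distances.

The next result is an easy case of Harris' theorem. Contraction in a weighted norm is taken from \citet{HM11}, and the use of a square-root weight from \citet{HMS11}.

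\begin{proposition}\label{pro:general}
Let $P$ be an Mtf with stationary distribution~$\Pi$. Suppose that a function $V\ge1$, a probability measure~$\nu$, and constants $L\ge1$ and $\epsilon\in(0,1/2]$ satisfy
\[
PV\le L+\epsilon V,\qquad \nu V\le L,\qquad \|P_x-\nu\|_{\TV}\le\epsilon V(x)\quad\text{for all }x.
\]
Then, for every probability measure $\mu$ with $\mu V<\infty$ and every $k\ge0$,
\[
\int\sqrt V\;\df|\mu P^k-\Pi|\le\big(\sqrt{\mu V}+\sqrt{2L}\,\big)\,(6L\epsilon)^{k/2}.
\]
\end{proposition}

\begin{proof}
Put $\|\zeta\|_*=\int\sqrt V\,\df|\zeta|$. By Cauchy--Schwarz,
\[
\|P_x-\nu\|_*^2\le 2\min\{1,\epsilon V(x)\}\,\big(2L+\epsilon V(x)\big)\le 6L\epsilon V(x).
\]
If $\zeta$ has total mass zero, then so does $\zeta P=\int(P_x-\nu)\,\zeta(\df x)$, and therefore $\|\zeta P\|_*\le\sqrt{6L\epsilon}\,\|\zeta\|_*$. Apply this $k$ times, starting from $\zeta=\mu-\Pi$. It remains to see that $\Pi V\le2L$, which is the usual truncation argument. Since $P^jV\le 2L+2^{-j}V$, stationarity gives $\Pi(V\wedge b)\le\Pi\big((2L+2^{-j}V)\wedge b\big)$ for each $b>0$. Let $j\to\infty$ and then $b\to\infty$.
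\end{proof}

\section{The Probit Regression Chain of Albert and Chib}
\label{sec:ac}

\subsection{Preliminaries}

The data are covariates $x_1,\dots,x_n\in\R^p$, forming the rows of~$X$, and responses $y_i\in\{0,1\}$. Put $w_i=(2y_i-1)x_i$, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. The probit posterior $\Pi$ has density proportional to
\begin{equation}\label{eq:post}
\exp\Big[-\tfrac12(\beta-v)^TQ(\beta-v)\Big]\prod_{i=1}^n\Phi(w_i^T\beta),
\end{equation}
where $v\in\R^p$ and the prior precision $Q$ is either positive definite or zero. Whenever $\Sigma=X^TX+Q$ is nonsingular, the A\&C chain moves from $\beta$ to $\tilde\beta$ as follows.
\begin{enumerate}
\item For each $i$ independently, draw $Z_i$ from $\mathrm N(x_i^T\beta,1)$, conditioned to be positive if $y_i=1$ and negative if $y_i=0$.
\item Draw $\tilde\beta\sim\mathrm N\big(\Sigma^{-1}(X^TZ+Qv),\,\Sigma^{-1}\big)$.
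\end{enumerate}
Call its Mtf~$K$. The posterior, when proper, is stationary for~$K$. Geometric ergodicity for a fixed data set is due to \citet{RH07} and \citet{CK17}. Some condition on the data is needed for more, since the chain slows down when the responses are very unbalanced \citep{JSPD19}.

Like Q\&H, we use the norm $\|\beta\|=(\beta^T\Sigma\beta)^{1/2}$, which defines $W$ in this section, and we generate Step~1 by inversion. The function
\[
h(u,\mu)=\mu-\Phi^{-1}\big(u\Phi(\mu)\big),\qquad 0<u<1,
\]
is the $(1-u)$-quantile of $\mathrm N(\mu,1)$ conditioned to be positive. Take $U_1,\dots,U_n$ uniform on $(0,1)$ and $N\sim\mathrm N(0,I_p)$, all independent. Then
\[
f(\beta)=\Sigma^{-1}\Big(\sum_{i=1}^n w_i\,h(U_i,w_i^T\beta)+Qv\Big)+\Sigma^{-1/2}N
\]
has law $K_\beta$ for every~$\beta$.

\subsection{Contraction in mean square}

Write $\dot h=\partial h/\partial\mu$. The following bounds appear in Appendix~B of Q\&H; we include a proof.

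\begin{lemma}\label{lem:h}
We have $0\le\dot h\le1$, and $\E\,\dot h(U_1,\mu)\le1/2$ when $\mu\le0$.
\end{lemma}

\begin{proof}
The densities proportional to $e^{\mu z-z^2/2}$ on $z>0$ have a monotone likelihood ratio, so their quantiles increase with~$\mu$. Hence $\dot h\ge0$. Differentiation gives $\dot h=1-u\phi(\mu)/\phi(\mu-h)\le1$. If $\mu\le0$, then $\phi(\mu-h)\le\phi(\mu)$ because $h>0$, and so $\dot h\le1-u$.
\end{proof}

Say that $\beta$ \emph{misclassifies} observation $i$ if $w_i^T\beta\le0$. Define
\[
M(\beta)=\sum_{i:\,w_i^T\beta\le0}x_ix_i^T,\qquad
\kappa=\min_{\beta}\ \min_{\alpha\ne0}\ \frac{\alpha^T\big[Q+\frac12M(\beta)\big]\alpha}{\alpha^T\Sigma\alpha}\in[0,1].
\]
The minimum is attained because $M$ takes finitely many values.

\begin{proposition}\label{pro:kappa}
Suppose that $\Sigma$ is nonsingular and $\kappa>0$. Then the posterior is proper, $c(\beta)=\int\|\beta-\beta'\|\,\Pi(\df\beta')$ is finite, and for all $\beta$ and $m\ge1$,
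\[
W(K_\beta^m,\Pi)\le c(\beta)(1-\kappa)^{m/2},\qquad
\|K_\beta^m-\Pi\|_{\TV}\le\frac{c(\beta)}{\sqrt{2\pi}}\,(1-\kappa)^{m/2}.
\]
In particular, $\rho_*\le\sqrt{1-\kappa}$.
\end{proposition}

\begin{proof}
Since $\Phi(\mu)\le e^{-\mu^2/2}$ for $\mu\le0$, the function in \eqref{eq:post} is at most $\exp(-\kappa\|\beta\|^2/2+v^TQ\beta)$. This gives propriety and $c(\beta)<\infty$.

Because $\sum_iw_iw_i^T\preccurlyeq\Sigma$, we have $\|\Sigma^{-1}\sum_iw_iz_i\|\le|z|$ for all $z\in\R^n$. Fix $\beta,\beta'$, and put $\alpha=\beta'-\beta$ and $\beta_t=\beta+t\alpha$. By Jensen's inequality, and then Lemma~\ref{lem:h} together with $\dot h^2\le\dot h$,
\begin{equation}\label{eq:ms}
\begin{aligned}
\E\|f(\beta')-f(\beta)\|^2
&\le\sum_{i=1}^n\E\big[h(U_i,w_i^T\beta')-h(U_i,w_i^T\beta)\big]^2\\
&\le\int_0^1\sum_{i=1}^n(x_i^T\alpha)^2\,\E\big[\dot h(U_i,w_i^T\beta_t)^2\big]\,\df t\\
&\le\int_0^1\alpha^T\big[X^TX-\tfrac12M(\beta_t)\big]\alpha\,\df t\ \le\ (1-\kappa)\|\alpha\|^2.
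\end{aligned}
\end{equation}
Drive two chains with the same independent copies of~$f$, one started at $\beta$ and the other from~$\Pi$. After $m$ steps their expected distance is at most $c(\beta)(1-\kappa)^{m/2}$, which is the Wasserstein bound.

For TV we treat the last step differently, as in \citet{MS10} and Q\&H. Given the $U_i$, the vectors $f(\beta)$ and $f(\beta')$ are normal with covariance $\Sigma^{-1}$, and their means differ by $f(\beta')-f(\beta)$. The TV distance between these normal laws is $2\Phi(\|f(\beta')-f(\beta)\|/2)-1$. Therefore
\[
\|K_{\beta'}-K_\beta\|_{\TV}\le\frac{\E\|f(\beta')-f(\beta)\|}{\sqrt{2\pi}}\le\sqrt{\frac{1-\kappa}{2\pi}}\,\|\beta'-\beta\|.
\]
Average this over the positions of the two chains at time $m-1$.
\end{proof}

\subsection{Convergence complexity analysis}

It remains to bound $\kappa$ from below. We keep the labels that Q\&H give to their assumptions; their $(B2)$ and $(D2)$ are absent because we do not need them. When the data are random, $\tilde{\mathbb P}$ and $\tilde\E$ refer to their distribution. In that case $G:\R\to(0,1)$ is an inverse link that does not vary with the dimension, $\bar G=G\wedge(1-G)$, and $\beta_*\in\R^p$ is the true coefficient.

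\subsubsection{Large samples in an arbitrary fixed dimension}

For each~$p$, fix a prior and let $(x_i,y_i)$, $i\ge1$, be independent and identically distributed, with $y_i\mid x_i\sim\mathrm{Bernoulli}(G(x_i^T\beta_*))$. The $n$th data set consists of the first $n$ pairs. Assume that the following hold for each~$p$.
\begin{enumerate}
\item[$(B1)$] $\Gamma=\tilde\E x_1x_1^T$ is finite and positive definite.
\item[$(B3)$] $\tilde{\mathbb P}(x_1\ne0,\ x_1^T\beta=0)=0$ for every $\beta\ne0$.
\item[$(B4)$] $\tilde\E\big[x_1x_1^T\,\bar G(x_1^T\beta_*)\big]\succcurlyeq\ell\,\Gamma$, where $\ell>0$ does not depend on~$p$.
\end{enumerate}
Q\&H state $(B3)$ as $\sup_{\beta\neq0}\tilde{\mathbb P}(|x_1^T\beta|<\delta|x_1||\beta|)\to0$ as $\delta\downarrow0$, which clearly implies the form above.

\begin{proposition}\label{pro:largen}
Assume $(B1)$, $(B3)$ and $(B4)$. For each~$p$, almost surely, the posterior is proper for all large~$n$ and $\limsup_{n\to\infty}\rho_*\le\sqrt{1-\ell/2}$.
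\end{proposition}

The reason is that, given~$x_i$, any fixed $\beta$ misclassifies observation $i$ with probability at least $\bar G(x_i^T\beta_*)$. Appendix~\ref{app:ac} turns this into $\liminf\kappa\ge\ell/2$.

\subsubsection{Shrinkage priors}

Now let the data be arbitrary, and let the prior depend on $n$ and~$p$.
\begin{enumerate}
\item[$(C1)$] $Q$ is positive definite.
\item[$(C2)$] $\lambda_{\max}(XQ^{-1}X^T)\le\ell$, where $\ell<\infty$ does not depend on $n$ or~$p$.
\end{enumerate}

\begin{proposition}\label{pro:shrink}
Under $(C1)$ and $(C2)$, $\rho_*\le\sqrt{\ell/(1+\ell)}$ for all $n$ and~$p$.
\end{proposition}

\begin{proof}
Condition $(C2)$ says that $X^TX\preccurlyeq\ell Q$. Hence $\Sigma\preccurlyeq(1+\ell)Q$ and $\kappa\ge1/(1+\ell)$.
\end{proof}

\subsubsection{Repeated measures with growing $n$ and $p$}

Consider a sequence of deterministic designs and priors along which $n,p\to\infty$. Each design has $q$ distinct rows $\tilde x_1,\dots,\tilde x_q$, and each of these occurs at least $r$ times. The responses are independent, and those at $\tilde x_i$ are $\mathrm{Bernoulli}(G(\tilde x_i^T\beta_*))$.
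\begin{enumerate}
\item[$(D1)$] $\Sigma$ is nonsingular.
\item[$(D3)$] $r/\log(2q)\to\infty$, which for $q\ge2$ is the same as $r/\log q\to\infty$.
\item[$(D4)$] $\max_i|\tilde x_i^T\beta_*|<\ell$ for a constant $\ell$ such that $g=\inf_{|\mu|<\ell}\bar G(\mu)>0$.
\end{enumerate}

\begin{proposition}\label{pro:repeated}
Assume $(D1)$, $(D3)$ and $(D4)$, and let $\epsilon>0$. With probability tending to one, the posterior is proper and $\rho_*\le\sqrt{1-g/2}+\epsilon$.
\end{proposition}

Here every $\beta$ misclassifies either all the zeros or all the ones at each distinct row. The proof is in Appendix~\ref{app:ac}.

\begin{remark}
The propositions of Q\&H assert only that a constant $\rho<1$ exists, but their proofs give the smaller values $1-\ell/2$, $\ell/(1+\ell)$ and $1-g/2$. Under their hypotheses a second moment recovers these too. With $a_i=\Sigma^{-1/2}x_i$, the Jacobian of $f$ in the coordinates $\Sigma^{1/2}\beta$ is $J=\sum_i\dot h(U_i,w_i^T\beta)\,a_ia_i^T$. By Lemma~\ref{lem:h} and independence,
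\[
\E J^2\preccurlyeq(\E J)^2+\tfrac14\sum_i(a_ia_i^T)^2\preccurlyeq\big[(1-\kappa)^2+\sigma^2/4\big]I_p,
\qquad \sigma^2=\lambda_{\max}\Big[\sum_i(a_ia_i^T)^2\Big].
\]
So $(1-\kappa)^2+\sigma^2/4$ may replace $1-\kappa$ at the end of \eqref{eq:ms}. The omitted conditions are $\tilde\E|x_1|^4<\infty$ and $\sigma\sqrt{\log p}\to0$. Each forces $\sigma\to0$, the first through $\sigma^2\le\lambda_{\min}(\Sigma)^{-2}\sum_i|x_i|^4$. Under $(C2)$ one has $0\preccurlyeq J\preccurlyeq\ell(1+\ell)^{-1}I_p$ directly.
\end{remark}

\section{The Random Effects Gibbs Chain}
\label{sec:re}

\subsection{Preliminaries}

Let $y_{ij}=\mu+\theta_i+e_{ij}$ for $i\le p$ and $j\le r$, with independent $\theta_i\sim\mathrm N(0,\lambda_\theta^{-1})$ and $e_{ij}\sim\mathrm N(0,\lambda_e^{-1})$. The prior is flat in~$\mu$, and independently $\lambda_\theta\sim\mathrm{Gamma}(a_1,b_1)$ and $\lambda_e\sim\mathrm{Gamma}(a_2,b_2)$, with positive shapes $a_1,a_2$ and rates $b_1,b_2$. The posterior is proper, since integrating out $(\mu,\theta)$ leaves the gamma priors times a function bounded by a polynomial. The Gibbs sampler alternates between $(\lambda_\theta,\lambda_e)$ and $\eta=(\eta_0,\eta_1,\dots,\eta_p)=(\sqrt p\,\mu,\theta)$. Geometric ergodicity for fixed data was established by \citet{RoH12}. Like Q\&H, we study the $\eta$-chain. Its Mtf is~$K$, its stationary law is~$\Pi$, and $W$ now refers to the Euclidean norm.

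Let $\bar y_i$ and $\bar y$ be the group means and the grand mean, and let $\mathrm{SSE}=\sum_{i,j}(y_{ij}-\bar y_i)^2$. In $\R^p$, put $d=(\bar y_i-\bar y)_i$ and $u=p^{-1/2}(1,\dots,1)$, so that $d^Tu=0$. For a state~$\eta$, define
\[
\xi=\eta_0-\sqrt p\,\bar y,\qquad e=d-\theta-\xi u,\qquad
S=2b_1+|\theta|^2,\qquad T=2b_2+\mathrm{SSE}+r|e|^2.
\]
The entries of $e$ are the residuals $\bar y_i-\mu-\theta_i$. In this notation the move from $\eta$ to $\tilde\eta=(\sqrt p\,\bar y+\tilde\xi,\ \tilde\theta)$ is as follows.
\begin{enumerate}
\item Draw $\lambda_\theta\sim\mathrm{Gamma}(p/2+a_1,\,S/2)$ and $\lambda_e\sim\mathrm{Gamma}(rp/2+a_2,\,T/2)$ independently. Put $s=1/\lambda_\theta$, $t=1/(r\lambda_e)$ and $\omega=t/(s+t)$.
\item Draw $\tilde\xi\sim\mathrm N(0,s+t)$.
\item Set $\tilde\theta=(1-\omega)(d-\tilde\xi u)+\sqrt{(1-\omega)t}\,N$, with an independent $N\sim\mathrm N(0,I_p)$.
\end{enumerate}
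We compare every state with $\eta^\circ=(\sqrt p\,\bar y,\,d)$. At this point $S$ and $T$ take the values $S^\circ=2b_1+|d|^2$ and $T^\circ=2b_2+\mathrm{SSE}$. Our reference measure is $\nu=K_{\eta^\circ}$, and our weight is
\[
V(\eta)=1+|\eta-\eta^\circ|^2/p,
\]
which is one plus the drift function of Q\&H.

\subsection{Convergence complexity analysis}

Take a sequence of data sets indexed by~$p$, with the prior held fixed.
\begin{enumerate}
\item[$(E1)$] $r^2/p^3\to\infty$.
\item[$(E2)$] There are constants $\ell_1,\ell_2$ with $|d|^2\le\ell_1p$ and $\mathrm{SSE}\le\ell_2rp$ for all large~$p$.
\end{enumerate}
Q\&H assume $(E2)$ and the stronger condition $r^2/p^{3+\delta}\to\infty$. Put
\[
\varepsilon=p^{-1/2}+p^{3/2}/r,
\]
which tends to zero by $(E1)$.

\begin{proposition}\label{pro:re}
Assume $(E1)$ and $(E2)$. There is a constant $C\ge1$ such that, for all large~$p$, the following hold with $\rho=(C\varepsilon)^{1/18}<1$. For every $\eta\in\R^{p+1}$ and $m\ge0$,
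\begin{align}
W(K_\eta^m,\Pi)&\le\Big[\sum_{i=1}^p(\eta_i+\bar y-\bar y_i)^2+(\eta_0-\sqrt p\,\bar y)^2+p\Big]\rho^m,\label{eq:reW}\\
\|K_\eta^m-\Pi\|_{\TV}&\le C\sqrt{V(\eta)}\;\rho^{9\lfloor m/9\rfloor}.\label{eq:reTV}
\end{align}
Consequently $\rho_*\le\rho\to0$.
\end{proposition}

The bound of Q\&H is \eqref{eq:reW} with an extra factor~4 and with $L_0p$, for some constant $L_0$, in place of the term~$p$. By \eqref{eq:reTV}, the TV distance after nine iterations tends to zero whenever $V(\eta)$ stays bounded, however fast $r$ grows. We have not tried to optimize the numbers 9 and~18.

From here on we assume $(E1)$ and $(E2)$. We write $A\lesssim B$ if $A\le cB$ for all large $p$ and all~$\eta$, with $c$ depending only on $a_1,a_2,b_1,b_2,\ell_1,\ell_2$. The transition law depends on $\eta$ only through $S$ and~$T$, so we track their deviations from $S^\circ$ and $T^\circ$:
\[
\Delta_1=|S-S^\circ|,\qquad \Delta_2=\frac{T-T^\circ}{T^\circ}=\frac{r|e|^2}{T^\circ},\qquad Y=\Delta_1+S^\circ\Delta_2.
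\]
The first lemma below is a computation of normal and gamma moments, and the second iterates it. Both are proved in Appendix~\ref{app:re}.

\begin{lemma}\label{lem:moments}
We have
\[
KV\lesssim1+\frac Vp,\qquad
K\Delta_1\lesssim\frac pr(1+Y)+\frac{S^\circ+S}{p},\qquad
K\Delta_2\lesssim\frac{1+Y}{r}.
\]
\end{lemma}

\begin{lemma}\label{lem:nine}
We have $\|K_\eta^9-\nu\|_{\TV}\lesssim\varepsilon V(\eta)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:re}]
By Lemma~\ref{lem:moments}, $K^jV\lesssim1+V/p\le1+\varepsilon V$ for $1\le j\le9$, and $\nu V=KV(\eta^\circ)\lesssim1$. Together with Lemma~\ref{lem:nine}, this shows that for large $p$ Proposition~\ref{pro:general} applies to $P=K^9$, with $L$ a constant and $\epsilon$ a constant multiple of~$\varepsilon$. Write $m=9k+j$ with $0\le j\le8$, and start from $K_\eta^j$, for which $K^jV(\eta)\lesssim V(\eta)$. For a suitable constant $C\ge1$ we obtain
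\[
\int\sqrt V\;\df|K_\eta^m-\Pi|\le C\sqrt{V(\eta)}\,(C\varepsilon)^{k/2}=C\sqrt{V(\eta)}\,\rho^{9k}.
\]
This gives \eqref{eq:reTV}, as $V\ge1$. Since $|\eta-\eta^\circ|\le\sqrt{pV(\eta)}$, it also gives, by \eqref{eq:wtv},
\[
W(K_\eta^m,\Pi)\le C\sqrt{pV(\eta)}\,\rho^{9k}\le Cp^{-1/2}\,pV(\eta)\,\rho^{9k}.
\]
For large $p$ we have $Cp^{-1/2}\le p^{-1/4}\le\rho^9$, so the right side is at most $pV(\eta)\rho^m$. This is \eqref{eq:reW}.
\end{proof}

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{Proofs for Section~\ref{sec:ac}}
\label{app:ac}

\subsection{Proposition~\ref{pro:largen}}

We use compactness and semicontinuity in the manner of \citet{Wald49}, with two textbook facts \citep[Chapter~11]{Dud02}. First, the empirical measures of independent, identically distributed random vectors converge weakly to the common law, almost surely. Second, if $\mu_n\to\mu$ weakly and $F\ge0$ is lower semicontinuous, then $\liminf\mu_nF\ge\mu F$.

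\begin{proof}
Fix~$p$. Almost surely, $\Sigma/n\to\Gamma$ and the empirical measure of $w_1,\dots,w_n$ converges weakly to the law of~$w_1$. Fix such an outcome; then $\Sigma$ is nonsingular for large~$n$. Let $(\alpha_n,\beta_n)$ attain the minimum that defines $\kappa=\kappa_n$. We may take both to be Euclidean unit vectors, since $M$ is unchanged by positive scaling and is largest at~$0$. Pass to a subsequence along which $\kappa_n$ tends to its lower limit and $(\alpha_n,\beta_n)\to(\alpha,\beta)$.

The empirical measure of the triples $(w_i,\alpha_n,\beta_n)$, $i\le n$, converges weakly to the law of $(w_1,\alpha,\beta)$. The function $(w,a,b)\mapsto(w^Ta)^2\,1\{w^Tb<0\}$ is nonnegative and lower semicontinuous. Hence
\[
\liminf\frac{\alpha_n^TM(\beta_n)\alpha_n}{n}
\ge\tilde\E\big[(x_1^T\alpha)^2\,1\{w_1^T\beta<0\}\big]
\ge\tilde\E\big[(x_1^T\alpha)^2\,\bar G(x_1^T\beta_*)\big]
\ge\ell\,\alpha^T\Gamma\alpha.
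\]
The middle step uses $(B3)$ and the fact that, when $x_1^T\beta\ne0$, one of the two values of $y_1$ makes $w_1^T\beta$ negative. The last step is $(B4)$. Since $\alpha_n^T\Sigma\alpha_n/n\to\alpha^T\Gamma\alpha>0$, we get $\liminf\kappa_n\ge\ell/2$. Now apply Proposition~\ref{pro:kappa}.
\end{proof}

\subsection{Proposition~\ref{pro:repeated}}

\begin{proof}
We count responses as Q\&H do. Let $\hat g_i$ be the smaller of the proportions of zeros and of ones observed at $\tilde x_i$. Every $\beta$ misclassifies at least this proportion of the observations at $\tilde x_i$. So $M(\beta)\succcurlyeq(\min_i\hat g_i)X^TX$, and $\kappa\ge\min_i\hat g_i/2$. By $(D4)$, Hoeffding's inequality for Bernoulli means and a union bound, for every $\delta>0$,
\[
\tilde{\mathbb P}\Big(\min_i\hat g_i<g-\delta\Big)\le2q\,e^{-2r\delta^2}.
\]
This tends to zero by $(D3)$. Take $\delta$ small and apply Proposition~\ref{pro:kappa}.
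\end{proof}

\section{Proofs for Section~\ref{sec:re}}
\label{app:re}

The following are immediate from the definitions, $(E1)$ and $(E2)$:
\begin{equation}\label{eq:sizes}
1\lesssim S^\circ\lesssim p,\quad\ 1\lesssim T^\circ\lesssim rp,\quad\ 1\lesssim S\lesssim pV,\quad\ T\lesssim rpV,\quad\ p^{3/2}\lesssim r.
\end{equation}

\subsection{Lemma~\ref{lem:moments}}

\begin{proof}
First condition on $(s,t)$, and put $\Lambda=\omega|d|^2+pt$. The new residual is $\tilde e=\omega(d-\tilde\xi u)-\sqrt{(1-\omega)t}\,N$, so
\begin{equation}\label{eq:e}
\E\big(|\tilde e|^2\mid s,t\big)=\omega^2|d|^2+\omega t+p(1-\omega)t\le\Lambda.
\end{equation}
The vector $R=\tilde\theta-(1-\omega)d$ is centered normal with $\E(|R|^2\mid s,t)\le s+pt$. Since $d^Tu=0$, the conditional variance of $d^TR$ is at most $t|d|^2$. Expanding $|\tilde\theta|^2-|d|^2$, and using $2\sqrt t\,|d|\le pt+|d|^2/p$, we find
\begin{equation}\label{eq:theta}
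\E\big(\Delta_1(\tilde\eta)\mid s,t\big)\le2\omega|d|^2+2\sqrt t\,|d|+s+pt\le2\Lambda+s+S^\circ/p.
\end{equation}

Next average over the independent variables $s$ and~$t$. The moments of the gamma distribution give
\[
\E s\lesssim\frac Sp,\qquad \E t\lesssim\frac{T}{r^2p},\qquad \E\omega\le\E t\;\E\frac1s\lesssim\frac{T}{r^2S}.
\]
The function $Y$ was chosen so that $S^\circ T/T^\circ=S^\circ+S^\circ\Delta_2\le S+Y$. Also $T/T^\circ=1+Y/S^\circ-\Delta_1/S^\circ\le1+Y/S^\circ$. As $|d|^2\le S^\circ$, and $S$ and $S^\circ$ are bounded below,
\[
\E\Lambda\lesssim\frac{T}{r^2}\Big(\frac{S^\circ}{S}+1\Big)\lesssim\frac{T^\circ}{r^2}\,(1+Y).
\]
The bound on $K\Delta_2=r\,\E|\tilde e|^2/T^\circ$ now follows from \eqref{eq:e}. The bound on $K\Delta_1$ follows from \eqref{eq:theta} and $T^\circ\lesssim rp$.

Finally, $\tilde\theta-d=-\tilde e-\tilde\xi u$, so $|\tilde\eta-\eta^\circ|^2\le2|\tilde e|^2+3\tilde\xi^2$. By \eqref{eq:e} with $\omega\le1$, and by \eqref{eq:sizes},
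\[
\E|\tilde\eta-\eta^\circ|^2\lesssim|d|^2+p\,\E t+\E s\lesssim p+T/r^2+S/p\lesssim p+V.
\]
This is the bound on $KV$.
\end{proof}

\subsection{Lemma~\ref{lem:nine}}

\begin{proof}
Let $g$ and $g'$ be gamma densities with a common shape $a\ge1$ and rates $b$ and~$b'$, and put $z=|b-b'|/(b+b')$. Direct integration gives $(\int\sqrt{gg'})^2=(1-z^2)^a$. By Cauchy--Schwarz and Bernoulli's inequality,
\[
\frac12\int|g-g'|\le\Big[1-\Big(\int\sqrt{gg'}\Big)^2\Big]^{1/2}\le\sqrt a\,z.
\]
The current state enters the algorithm only through the two independent gamma draws in Step~1. Therefore
\[
\|K_\eta-\nu\|_{\TV}\lesssim H(\eta),\qquad\text{where}\quad H=\sqrt p\,\Delta_1/S^\circ+\sqrt{rp}\,\Delta_2.
\]
By Lemma~\ref{lem:moments}, together with $1\lesssim S^\circ$, $S\le S^\circ+Y$ and $\sqrt{p/r}\le\varepsilon$,
\begin{equation}\label{eq:H}
KH\lesssim\Big(\frac{p^{3/2}}r+\frac1{\sqrt p}+\sqrt{\frac pr}\,\Big)(1+Y)\lesssim\varepsilon(1+Y).
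\end{equation}
The same lemma and $S^\circ\lesssim p$ give
\[
KY\lesssim1+\frac pr\,Y+\frac Sp.
\]
We bound the right side in two ways, using \eqref{eq:sizes}. Since $S\lesssim p+Y$ and $p^{3/2}\lesssim r$, we get $KY\lesssim1+p^{-1/2}Y$. Since $S\lesssim pV$ and $Y\lesssim rp^2V$, we get $KY\lesssim p^3V$. Six applications of the first bound and one of the second yield
\[
K^7Y=K(K^6Y)\lesssim1+p^{-3}KY\lesssim V.
\]
With \eqref{eq:H}, this gives
\[
\|K_\eta^9-\nu\|_{\TV}\le\int\|K_{\eta'}-\nu\|_{\TV}\,K_\eta^8(\df\eta')\lesssim K^8H(\eta)\lesssim\varepsilon\big(1+K^7Y(\eta)\big)\lesssim\varepsilon V(\eta).\qedhere
\]
\end{proof}

\end{document}
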